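\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\dlog}{d\log}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sref}[1]{\S\ref{#1}}

\title{The Homology of On-Shell Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decomposition of a planar on-shell diagram lists its singularities, is Eulerian, and generates identities among leading singularities. Franco, Galloni and Mariotti extended the decomposition to non-planar graphs. There it is no longer Eulerian, and its relation to singularities was left as a proposal. We refine it into a chain complex containing all bipartite graphs, with no assumption on planarity, genus or reducibility. For every $Gr_{k,n}$ we prove that residues are given exactly by the facets of the matching polytope, and that the complex is acyclic. On each positroid stratum its homology is generated by the planar form, which restores the Euler relation stratum by stratum. Finally, we prove that every linear identity among NMHV leading singularities of $\mathcal N=4$ SYM, planar or not and for any number of particles, is a combination of residue theorems of on-shell diagrams, up to identities among the Grassmannian forms themselves.
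\end{abstract}

\section{Introduction}

On-shell diagrams turn the cuts of $\mathcal N=4$ SYM into differential forms on the Grassmannian \cite{ABCGPT}. For planar graphs the resulting picture is tightly organized. Graphs parametrize positroid cells \cite{Postnikov}, whose boundaries come from faces of the matching polytope \cite{PSW} and form an Eulerian poset \cite{Williams}. Boundaries of cells give identities among leading singularities, and it was argued in \cite{ABCGPT} that all planar identities arise in this way.

Franco, Galloni and Mariotti \cite{FGM} introduced a \emph{combinatorial decomposition} for arbitrary graphs: one takes the faces of the matching polytope and identifies those with the same matroid. They proposed it as the singularity structure beyond the planar limit and found that it is generally not Eulerian. They also conjectured that several graphs together produce the whole matroid stratification.

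The MHV sector, $k=2$, is by now well understood. Its leading singularities are sums of Parke--Taylor factors \cite{ABCPT}, the moves relating its diagrams are classified \cite{CEGM,LOST}, and the determinantal formula for its forms has been proved \cite{LPST}. Much less is known for $k\geq3$. Poles need not lie at zeros of Pl\"ucker coordinates \cite{FGPW}, so matroids are too coarse to label them. Special families of identities come from non-adjacent BCFW shifts \cite{PTZ}. The closest work to ours is the survey of $Gr_{3,6}$ by Bourjaily, Franco, Galloni and Wen \cite{BFGW}. They found a graph whose distinct boundaries do not add up to a residue theorem. They left open whether this signals poles invisible to edge removal or, as they thought more likely, a need to count boundaries with multiplicity.

The goal of this article is to determine this structure in general. We keep the face lattice of \cite{FGM}, but record the form of each face in place of its matroid, and we treat all graphs together. For all $k$ and $n$ we obtain:
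\begin{itemize}
\item an exact formula for the residues of any graph and the residue theorem that follows from it, which answers the question of \cite{BFGW} (Theorems \ref{thm:res} and \ref{thm:grt});
\item the acyclicity of the resulting complex (Theorem \ref{thm:exact});
\item its homology on every positroid stratum, which gives a non-planar Euler relation and a criterion for reducing non-planar diagrams to planar ones (Theorem \ref{thm:strata}).
\end{itemize}
For $k=3$ and $k=n-3$ we then find all linear identities among leading singularities (Theorem \ref{thm:nmhv}). To our knowledge this is the first such result for general non-planar diagrams beyond MHV.

The plan is the following. In \sref{sec:review} we review graphs, polytopes and forms. Residues are computed in \sref{sec:res}. In \sref{sec:bridges} we show that BCFW bridges contract the complex, and \sref{sec:strata} relates it to the positroid and matroid stratifications. Kinematics enters in \sref{sec:functions}, and \sref{sec:nmhv} treats the NMHV sector. Open questions are listed in \sref{sec:concl}. Two standard arguments are given in the appendices.

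\section{Bipartite Graphs, Polytopes and Forms}
\label{sec:review}

In this section we fix conventions. Varieties are complex, and $Gr=Gr_{k,n}$ is the space of $k$-planes $C$ in $\CC^n$, which has basis $e_a$ and coordinates $z_a$. A label $a$ is a \emph{loop} of $C$ if $z_a$ vanishes on $C$, and a \emph{coloop} if $e_a\in C$.

\subsection{The Boundary Measurement}

\paragraph{Graphs.}
A graph $G$ is finite and bipartite, and may have multiple edges. It has $n$ labeled external nodes, which are white and of valence at most one. Any on-shell diagram takes this form after inserting 2-valent nodes. A \emph{perfect matching} $p$ is a set of edges covering each internal node exactly once, and we assume that one exists. The external nodes that it misses form its source set $I(p)$. The size $k$ of this set is the number of white nodes minus the number of black nodes.

\paragraph{Matching Polytope.}
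Let $E$ be the set of edges. The convex hull of the perfect matchings is
\begin{equation}
P_G=\Big\{x\in\mathbb R^E_{\geq0}\ :\ \sum_{e\ni v}x_e=1\ \text{ for every internal node }v\Big\},
\label{polytope}
\end{equation}
because the incidence matrix of a bipartite graph is totally unimodular. Every face $F$ is therefore the matching polytope of a subgraph $G_F$, obtained by removing the edges on which $F$ vanishes. We write $d(G)=\dim P_G$, and $L_G$ for the lattice of integer vectors parallel to $P_G$. Given edge weights $t_e\in\CC^*$, the monomials $t^m$ with $m\in L_G$ are the characters of a $d(G)$-dimensional torus $T_G$. This is the space of weights modulo gauge transformations, ignoring edges that lie in no perfect matching.

\paragraph{The Map to the Grassmannian.}
Following \cite{Speyer,AGPR}, put a variable $z_w$ on each white node and impose at each black node $b$ the relation
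\begin{equation}
\sum_{e=bw}t_e\,z_w=0 .
\label{relations}
\end{equation}
The external values of the solutions form a plane $\phi_G(t)$. Its Pl\"ucker coordinates are maximal minors of the linear system \eqref{relations}:
\begin{equation}
\Delta_I=\sum_{p:\,I(p)=I}\pm\, t^p .
\label{plucker}
\end{equation}
This defines a rational map $\phi_G:T_G\dashrightarrow Gr$. The closure $X_G$ of its image is an \emph{on-shell variety}. As in \cite{BFGW}, $G$ is \emph{reduced} if $\dim X_G=d(G)$.

Solving \eqref{relations} along a perfect orientation gives the path matrix. The sign prescriptions of \cite{Postnikov,FGM,FGPW} amount to negating some edge weights in that matrix \cite{Machacek}. This is a translation of $T_G$, and it affects nothing below.

\subsection{Chains and Residues}

We use the language of Khesin and Rosly \cite{KR}. A \emph{$d$-chain} on a projective variety $N$ is a finite sum of pairs $(X,\omega)$, additive in $\omega$. Here $X\subset N$ is irreducible of dimension $d$ and $\omega$ is a rational $d$-form on $X$. The varieties carrying a non-zero form are the \emph{components} of the chain.

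Let $\omega$ be a rational top form on an irreducible variety $Y$, and let $g:Y\dashrightarrow N$ be a rational map. If $g$ is generically finite onto its image, the chain $g_*\omega$ is obtained by summing $\omega$ over preimages. Otherwise $g_*\omega=0$.

Suppose that $\omega$ has at most simple poles on the normalization $\nu:X^\nu\to X$. Then we set
\[
\partial(X,\omega)=\sum_{D}\nu_*\Res_D\omega ,
\]
where $D$ runs over the prime divisors of $X^\nu$ and $\Res_{y=0}(\dlog y\wedge\psi)=\psi|_{y=0}$. The next statement is essentially \cite[Theorem 3.8]{KR}. Appendix \ref{app:push} proves it in the form we need.

\begin{lemma}\label{lem:push}
Let $Y$ be smooth, irreducible and projective, let $\omega$ be a rational top form with at most simple poles, and let $g:Y\to N$ be a morphism. Then $g_*\omega$ has at most simple poles and
\[
\partial\, g_*\omega=\sum_{D\subset Y}g_*\Res_D\omega .
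\]
The same holds for forms with values in a line bundle pulled back from $N$.
\end{lemma}

\subsection{On-Shell Chains}
\label{sec:chains}

An orientation of $G$ is an orientation of $P_G$, or a sign if $d(G)=0$. For a positive basis $m_1,\dots,m_d$ of $L_G$, define
\[
\omega_G=\dlog t^{m_1}\wedge\dots\wedge\dlog t^{m_d},\qquad [G]=(\phi_G)_*\,\omega_G .
\]
This is the on-shell form, defined as a push-forward as in \cite{LPST}. It sums over all branches when $\phi_G$ is many-to-one, and it vanishes when $G$ is not reduced.

Fix coefficients $R=\ZZ$, $\mathbb Q$ or $\CC$. Let $\cC(X)$ be the $R$-span of the chains $[G]$ with $X_G=X$, and put
\[
\cC_d=\bigoplus_{\dim X=d}\cC(X),\qquad \mu(X)=\operatorname{rank}\cC(X).
\]
Identities among forms on one variety, such as the square move, hold in $\cC$ by definition. Each $\cC_d$ has finite rank, as we recall in Appendix \ref{app:finite}. Two elementary properties will be useful.

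\begin{itemize}
\item \textbf{Scaling.} On-shell chains are invariant under rescaling any $z_a$. Indeed, rescaling the weight of a leg is a translation of $T_G$.
\item \textbf{Loops and coloops.} Let $x_a$ be the coordinate of $P_G$ on leg $a$, or $0$ if the node is isolated. The terms of \eqref{plucker} are distinct monomials. Hence $a$ is a loop on all of $X_G$ exactly when $x_a\equiv1$, and a coloop exactly when $x_a\equiv0$. In the first case we may declare the node internal, and in the second we may delete it. Conversely, we can add a loop by attaching a new external node to a monovalent black node, and a coloop by leaving it isolated. So on-shell chains with a given loop or coloop are the same as on-shell chains on $n-1$ labels.
\end{itemize}

\section{Singularities from the Matching Polytope}
\label{sec:res}

For a non-planar graph the polynomials \eqref{plucker} can vanish simultaneously, even inside $T_G$. Resolving $\phi_G$ creates new divisors, and $\phi_G$ may also be branched. We now show that neither effect produces a pole.

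We orient each facet $F$ of $P_G$ so that an inward vector followed by a positive basis of $L_{G_F}$ is positive.

\begin{theorem}\label{thm:res}
For every graph $G$, reduced or not, $[G]$ has at most simple poles and
\begin{equation}
\partial[G]=\sum_{F\ \mathrm{facet\ of}\ P_G}[G_F].
\label{boundary}
\end{equation}
In particular $\partial\,\cC_d\subset\cC_{d-1}$ and $\partial^2=0$.
\end{theorem}

\begin{proof}
Let $d=d(G)\geq1$. Choose a smooth projective $Y$, birational to $T_G$, on which $\phi_G$ is a morphism.

\emph{Step 1: the poles on $Y$.}
A prime divisor $D\subset Y$ defines a linear function $a(m)=\ord_D t^m$ on $L_G$. If $a=0$, then $\omega_G$ is regular along $D$. Otherwise choose a basis with $a(m_1)=r>0$ and $a(m_i)=0$ for $i\geq2$, and write $\xi_i=t^{m_i}$. The pole is at most simple, with residue
\[
\pm\, r\,\dlog\xi_2\wedge\dots\wedge\dlog\xi_d\big|_D .
\]
Suppose that this is non-zero. Then $\xi_2,\dots,\xi_d$ are algebraically independent on $D$, so every non-zero Laurent polynomial in them has order zero. Expanding in powers of $\xi_1$ gives
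\begin{equation}
\ord_D\sum_m c_m t^m=\min\{a(m):c_m\neq0\}.
\label{valuation}
\end{equation}
Since $\ord_D$ takes the value $1$ on some rational function, $r=1$. Thus $a$ is primitive, it determines $D$, and the function field of $D$ is $\CC(\xi_2,\dots,\xi_d)$.

\emph{Step 2: their images.}
Extend $a$ to an affine function on $P_G$. Let $F$ be the face where it is minimal, and let $p_0$ be a vertex of $F$. The functions $\Delta_I/t^{p_0}$ are regular along $D$, and they restrict to
\[
\sum_{p\in F,\ I(p)=I}\pm\, t^{p-p_0}.
\]
These do not all vanish, because distinct characters are linearly independent. They are the Pl\"ucker coordinates of $G_F$, so $\phi_G(D)=X_{G_F}$. The divisor therefore contributes to Lemma \ref{lem:push} only if $F$ is a facet and $G_F$ is reduced. In that case $a$ is the primitive inward normal of $F$, and $L_{G_F}=\ker a$. So $D$ is birational to $T_{G_F}$, the residue is $\omega_{G_F}$, and the contribution is $[G_F]$.

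\emph{Step 3: every reduced facet occurs.}
Let $F$ be a facet with $G_F$ reduced, and let $a$ be its primitive inward normal. The right side of \eqref{valuation} defines a valuation of the function field of $Y$. By the computation in Step 2, its center on $Gr$ is $X_{G_F}$. Its center on $Y$ is then a proper subvariety that maps onto a variety of dimension $d-1$, and so it is a divisor. This divisor has the pole described in Step 1.

Lemma \ref{lem:push} now gives \eqref{boundary}. Finally, $\partial^2=0$ because this holds for oriented polytopes.
\end{proof}

Iterating, every singularity of $[G]$ lies on some $X_{G_F}$. The matroid of a generic point of $X_{G_F}$ is the one attached to $F$ in \cite{FGM}. Formula \eqref{boundary} adds the information that facets with the same variety must be summed, and may cancel.

\paragraph{Example.}
Take white nodes $w_1,\dots,w_4$, joined to the external nodes through 2-valent black nodes, and one more white node $v$. Add three black nodes adjacent to $\{w_1,w_2,v\}$, $\{w_1,w_2,w_4\}$ and $\{v,w_3,w_4\}$. This graph has $d=5$ in $Gr_{2,4}$, so $[G]=0$. Removing $w_1$ or $w_2$ from the first triple, or $w_4$ from the third, leaves a box with ordering $1234$, $1243$ or $1324$. Every other removal kills a Pl\"ucker coordinate. Here \eqref{boundary} is the $U(1)$ decoupling identity among three Parke--Taylor forms.

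\section{Acyclicity from Multiple Graphs}
\label{sec:bridges}

The BCFW argument \cite{BCFW} recovers a function from its poles by attaching a bridge \cite{ABCGPT}. In this section we show that, on chains, a bridge is a homotopy.

\subsection{The Matching Polytope of a Bridge}

For any two distinct labels $i,j$, let $u_{ij}(s)\in GL(n)$ be the shift $z_j\mapsto z_j+sz_i$. Define $B_{ij}(X,\omega)$ as the push-forward of $\dlog s\wedge\omega$ under $(s,C)\mapsto u_{ij}(s)C$. We also need the closed set
\[
Z_{ij}=\{C:\ i\text{ is a loop or }j\text{ is a coloop}\},
\]
on which $u_{ij}$ acts trivially. Finally, $X^\infty$ denotes the fiber at $s=\infty$ of the closure of $\{(s,u_{ij}(s)C):s\in\CC,\ C\in X\}$ in $\mathbb P^1\times Gr$.

\begin{lemma}\label{lem:bridge}
$B_{ij}$ maps $\cC_d$ to $\cC_{d+1}$. The map $\pi_{ij}$ defined by
\begin{equation}
\partial B_{ij}+B_{ij}\partial=1-\pi_{ij}
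\label{homotopy}
\end{equation}
commutes with $\partial$. For $\alpha\in\cC(X)$, every component of $\pi_{ij}\alpha$ lies in $Z_{ij}\cap X^\infty$.
\end{lemma}

\begin{proof}
Take $\alpha=[G]$ with $G$ reduced. If $X_G\subset Z_{ij}$, then $B_{ij}$ kills both $\alpha$ and $\partial\alpha$, and $X_G^\infty=X_G$. So assume $X_G\not\subset Z_{ij}$.

Turn the external nodes $i,j$ into internal nodes $i',j'$. Add new external nodes $i,j$ and two black nodes imposing
\[
z_i=z_{i'},\qquad z_j=z_{j'}+s\,z_{i'} .
\]
Call the result $G^{ij}$. Let $y$ be the polytope coordinate on the edge that carries $s$. By \eqref{polytope}, the other two edges ending on $i'$ and $j'$ have coordinates $1-x_i-y$ and $1-x_j$. The new legs $i$ and $j$ have coordinates $x_i+y$ and $x_j-y$. Hence
\begin{equation}
P_{G^{ij}}=\{(x,y):\ x\in P_G,\quad 0\leq y\leq\min(1-x_i,\,x_j)\}.
\label{roof}
\end{equation}
Neither $1-x_i$ nor $x_j$ vanishes identically, so this polytope has dimension $d(G)+1$. We get $L_{G^{ij}}=L_G\oplus\ZZ$ and $T_{G^{ij}}=T_G\times\CC^*$, with $s$ as the new coordinate. With the orientation $\dlog s\wedge\omega_G$, this gives $B_{ij}[G]=[G^{ij}]$.

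Now apply Theorem \ref{thm:res}. The polytope \eqref{roof} has three kinds of facets.
\begin{itemize}
\item The facet $y=0$ contributes $[G]$.
\item There is a facet above each facet $F$ of $P_G$ with $X_{G_F}\not\subset Z_{ij}$. Its graph is $(G_F)^{ij}$, and it contributes $-B_{ij}[G_F]$. The sign comes from moving the inward vector past the $y$ direction. For all other $F$ we have $B_{ij}[G_F]=0$. So these facets add up to $-B_{ij}\partial[G]$.
\item The remaining facets add up to $-\pi_{ij}[G]$. They lie in $y=1-x_i$, where $i$ is a loop, or in $y=x_j$, where $j$ is a coloop. Their inward normals are negative in the $y$ direction. By \eqref{valuation}, $s$ has a pole on the corresponding divisors, whose images therefore lie in $X_G^\infty$.
\end{itemize}
That $\pi_{ij}$ commutes with $\partial$ follows from \eqref{homotopy} and $\partial^2=0$.
\end{proof}

\subsection{Contracting the Complex}

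List the $N=k(n-k)$ pairs $(i,j)$ with $j\leq k<i$ in any order. Write $B_r$ and $\pi_r$ for the maps of the $r$-th pair, and define
\begin{equation}
h=\sum_{r=1}^{N}B_r\,\pi_{r-1}\cdots\pi_1 .
\label{hdef}
\end{equation}

\begin{theorem}\label{thm:exact}
Every $\alpha\in\cC_d$ with $d\geq1$ satisfies
\begin{equation}
\alpha=\partial h\alpha+h\partial\alpha .
\label{contraction}
\end{equation}
Hence $H_d(\cC)=0$ for $d\geq1$, while $H_0(\cC)=R$.
\end{theorem}

\begin{proof}
By \eqref{homotopy}, $\partial h+h\partial$ telescopes to $1-\pi_N\cdots\pi_1$. Each shift in our list fixes the functions $z_i$ with $i>k$ and the vectors $e_j$ with $j\leq k$. It therefore preserves every $Z_{ij}$ in the list. By Lemma \ref{lem:bridge}, the components of $\pi_N\cdots\pi_1\alpha$ lie in the intersection of all of them.

On this intersection, either all $i>k$ are loops or all $j\leq k$ are coloops. Both conditions single out the point $\langle e_1,\dots,e_k\rangle$, which carries no chain of positive dimension. This proves \eqref{contraction}. It also shows that every $0$-chain is homologous to a multiple of that point. The multiple is unique, since by \eqref{boundary} the coefficients of a $0$-dimensional boundary sum to zero.
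\end{proof}

In words, any combination of on-shell forms whose residues cancel is the boundary of an explicit combination of on-shell diagrams.

\section{Relation to the Positroid and Matroid Stratifications}
\label{sec:strata}

\subsection{Homology of a Positroid Stratum}

We recall some standard facts \cite{Postnikov,KLS}. Extend the labels periodically, and for $C\in Gr$ set
\[
f(a)=\min\{b\geq a:\ z_a\in\operatorname{span}(z_{a+1},\dots,z_b)\text{ on }C\}.
\]
Then $f$ is a bijection of $\ZZ$ with $f(a+n)=f(a)+n$, $a\leq f(a)\leq a+n$ and $\sum_{a=1}^n(f(a)-a)=kn$. Loops have $f(a)=a$ and coloops have $f(a)=a+n$. Every such $f$ defines a non-empty irreducible stratum $\Pi^\circ_f$, whose codimension is the number of inversions of $f$ per period. Its closure $\Pi_f$ is a union of strata.

All reduced planar graphs for $f$ give the same chain $\Omega_f$ on $\Pi_f$, up to sign. Its boundary is a signed sum of chains of the same kind \cite{ABCGPT,Lam}. We call the span of the $\Omega_f$ the \emph{planar} subcomplex.

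For a locally closed set $W\subset Gr$, let $\cC[W]$ be the complex of on-shell chains contained in $\overline W$, modulo those contained in $\overline W\setminus W$. It is the sum of the $\cC(X)$ over all $X$ whose generic point lies in $W$.

\begin{theorem}\label{thm:strata}
For every $f$, the homology of $\cC[\Pi_f^\circ]$ is a single copy of $R$. It lies in degree $\dim\Pi_f$ and is generated by $\Omega_f$.
\end{theorem}

\begin{proof}
We use induction on $n+\dim\Pi_f$, following the planar bridge decomposition of \cite{ABCGPT}. A point is trivial. A loop or coloop can be dropped by \sref{sec:chains}, so assume that $f$ has none.

\emph{Step 1: a pair of strata.}
By periodicity, $f(i)<f(i+1)$ for some $i$. Let $g$ be obtained by exchanging these two values periodically. Both lie in $[i+1,i+n]$, so $g$ labels a stratum, and $\dim\Pi_g=\dim\Pi_f-1$. For the same reason, $W=\Pi_f^\circ\sqcup\Pi_g^\circ$ does not meet $Z_{i,i+1}$.

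From the definition of $f$,
\[
\operatorname{rank}(z_a,\dots,z_b)=b-a+1-\#\{r\geq a:f(r)\leq b\}.
\]
So knowing the ranks of all intervals starting at $a$ is the same as knowing the set $f([a,\infty))$. These sets, for $a\not\equiv i+1$ modulo $n$, determine $f$ up to the exchange above. Thus $W$ is defined by fixing the ranks of the intervals that do not start at $i+1$, and it is locally closed. Any such interval containing $i+1$ also contains $i$. Hence $W$ is preserved by $u_{i,i+1}(s)$.

\emph{Step 2: cancellation.}
Both $\overline W$ and $\overline W\setminus W$ are preserved as well, so $B=B_{i,i+1}$ acts on $\cC[W]$. Since $W$ misses $Z_{i,i+1}$, Lemma \ref{lem:bridge} gives $\partial B+B\partial=1$ there. So $\cC[W]$ has no homology. The stratum $\Pi_g^\circ$ is closed in $W$, and we have an exact sequence
\[
0\to\cC[\Pi_g^\circ]\to\cC[W]\to\cC[\Pi_f^\circ]\to0 .
\]
It follows that $\partial$ induces isomorphisms $H_d(\cC[\Pi_f^\circ])\cong H_{d-1}(\cC[\Pi_g^\circ])$.

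In $\cC[W]$ we have $\partial\Omega_g=0$, and so $\partial B\Omega_g=\Omega_g$. By induction, $B\Omega_g$ generates the homology of $\cC[\Pi_f^\circ]$. It is a non-zero chain on $\Pi_f$ given by a planar graph, because the bridge joins adjacent legs. Therefore $B\Omega_g=\pm\Omega_f$.
\end{proof}

\begin{corollary}\label{cor:euler}
\begin{enumerate}
\item[(a)] Summing over the on-shell varieties whose generic point lies in $\Pi_f^\circ$,
\[
\sum_X(-1)^{\dim X}\mu(X)=(-1)^{\dim\Pi_f}.
\]
The same sum over all on-shell varieties equals $1$.
\item[(b)] If $\alpha$ is an on-shell chain and $\partial\alpha$ is planar, then $\alpha=\alpha_{\rm planar}+\partial\beta$ for an on-shell chain $\beta$. Both $\alpha_{\rm planar}$ and $\beta$ can be taken inside any union of positroid varieties that contains $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take Euler characteristics in Theorems \ref{thm:strata} and \ref{thm:exact}. For (b), consider the on-shell chains in the given union modulo the planar ones, and filter by the dimension of the positroid stratum. Each graded piece has no homology by Theorem \ref{thm:strata}. So the quotient has none, and $\alpha$ is a cycle in it.
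\end{proof}

\paragraph{Example.}
The matroid strata of $Gr_{2,4}$ number $6,12,11,6,1$ in dimensions $0,\dots,4$ \cite{FGM}, with alternating sum $0$. Their closures are all on-shell. Each stratum below the top one is a single scaling orbit, so it has $\mu=1$. The only other irreducible scaling-invariant subvarieties have a fixed cross-ratio, and Lemma \ref{lem:collinear} below excludes them. Corollary \ref{cor:euler} then gives $\mu(Gr_{2,4})=2$. This agrees with three Parke--Taylor forms and one relation.

\subsection{Which Matroid Strata Appear}

The conjecture of \cite{FGM}, that multiple graphs yield every matroid stratum, can be decided with classical results. \emph{It holds if and only if $\min(k,n-k)\leq2$.} The link between networks and the matroids called gammoids goes back to Mason \cite{Mason}, and is also noted in \cite{LPST}.

By \eqref{plucker}, $I$ is a basis of the matroid of $G$ exactly when the white nodes outside $I$ can be matched to the black nodes. This matroid is thus a restriction of the dual of a transversal matroid, that is, a gammoid \cite{IP}. The matroid of the six vertices of a complete quadrilateral, $M(K_4)$, is not a gammoid \cite{Brualdi}. Adding loops and coloops, we obtain a missing stratum whenever $3\leq k\leq n-3$.

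For $k\leq2$, order the labels so that parallel elements are consecutive. The matroid is then a positroid, and it appears in the decomposition of the planar top-cell graph with that ordering. The case $n-k\leq2$ is dual.

\section{Residue Theorems for On-Shell Functions}
\label{sec:functions}

\subsection{From Chains to Functions}

Let $2\leq k\leq n-2$. The on-shell function of a chain $\alpha=(X,\omega)$ is \cite{ABCGPT}
\begin{equation}
\Phi(\alpha)=\int_X\omega\ \delta^{k\times2}(C\cdot\tl)\,\delta^{2\times(n-k)}(\lambda\cdot C^\perp)\,\delta^{k\times4}(C\cdot\tilde\eta),
\label{function}
\end{equation}
summed over all solutions of the delta functions. We first write it as a push-forward.

Let $M$ be the variety of pairs of orthogonal 2-planes $(\lambda,\tl)$, which has dimension $4n-12$. Let $J$ be the variety of triples $(\lambda,C,\tl)$ with $\lambda\subset C$ and $\tl\subset C^\perp$. It has projections $\rho:J\to Gr$ and $q:J\to M$. The fiber of $\rho$ is $Gr_2(C)\times Gr_2(C^\perp)$, of dimension $2n-8$. The canonical bundle of $Gr_2(C)$ is $(\det\lambda)^k\otimes(\det C)^{-2}$, and $\det C^\perp\cong\det C$. Hence
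\[
\rho^*\mathcal O(4)\cong K_{J/Gr}\otimes q^*\mathcal L,\qquad
\mathcal L=(\det\lambda)^{-k}\otimes(\det\tl)^{-(n-k)} .
\]
Each coefficient of $\delta^{k\times4}(C\cdot\tilde\eta)$ is a quartic $Q$ in the Pl\"ucker coordinates, and these coefficients span all quartics. A quartic thus defines a holomorphic top form $v_Q$ along the fibers of $\rho$, with values in $q^*\mathcal L$. This is the measure that the bosonic delta functions leave on the fibers, since the isomorphism above is unique up to a constant. The corresponding coefficient of \eqref{function}, with momentum conservation stripped off, is the $\mathcal L$-valued chain
\[
\Phi_Q(X,\omega)=q_*\big(\rho^{-1}X,\ \rho^*\omega\wedge v_Q\big)
\]
on $M$. For $d=2n-4$ this is an ordinary function, a \emph{leading singularity}. For $d<2n-4$ it is supported on special kinematics. For $d>2n-4$ the push-forward is zero.

\begin{theorem}\label{thm:grt}
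On all on-shell chains, $\partial\Phi_Q=\Phi_Q\partial$. In particular, every graph with $d(G)=2n-3$ satisfies
\begin{equation}
\sum_{F\ \mathrm{facet\ of}\ P_G}\Phi([G_F])=0 .
\label{grt}
\end{equation}
\end{theorem}

\begin{proof}
Take $Y$ as in the proof of Theorem \ref{thm:res}. The bundle $Y\times_{Gr}J$ is smooth and projective. On it, $\omega_G\wedge v_Q$ has at most simple poles. They lie above the poles $D$ of $\omega_G$, with residues $\Res_D\omega_G\wedge v_Q$. Applying Lemma \ref{lem:push} to the map to $M$, and then to the map $Y\to Gr$, gives
\[
\partial\Phi_Q[G]=\sum_D\Phi_Q\big((\phi_G)_*\Res_D\omega_G\big)=\Phi_Q\partial[G].
\]
For $d(G)=2n-3$ the left side vanishes.
\end{proof}

This answers the question of \cite{BFGW} for all $k$ and $n$. There are no extra poles, and every facet must be counted with its sign, even when several facets give the same variety. Together with Corollary \ref{cor:euler}(b), it also shows that a $(2n-4)$-chain with planar boundary has the same on-shell function as a combination of planar diagrams.

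\subsection{Chains without Kinematic Support}

The \emph{kinematic support} of $X$ is $S(X)=q(\rho^{-1}X)$. We call $X$ \emph{deficient} if
\[
\dim S(X)<\dim X+2n-8 .
\]
Let $\cN$ be the sum of the $\cC(X)$ with $X$ deficient. All $\Phi_Q$ vanish on $\cN$. In dimension $2n-4$ these are the familiar diagrams whose delta functions have no solution for generic kinematics.

Write $\iota_j$ for the operation of adding $j$ as a loop to a chain on the other $n-1$ labels.

\begin{lemma}\label{lem:deficient}
The maps $B_{ij}$, $\pi_{ij}$ and $h$ preserve deficiency, and so does $\iota_j$ when $k\leq n-3$. Consequently, if $\alpha\in\cC_d$ with $d\geq1$ and $\partial\alpha\in\cN$, then $\alpha\in\partial\,\cC+\cN$.
\end{lemma}

\begin{proof}
Sweeping $X$ with $u_{ij}(s)$ raises the dimension of its support by at most one. This settles $B_{ij}$.

For $\pi_{ij}$, note that $\rho$ is a fiber bundle. So kinematics incident to a limit of planes is a limit of incident kinematics. Hence $S(X^\infty)$ lies in the limit of $u_{ij}(s)S(X)$ as $s\to\infty$, which has dimension at most $\dim S(X)$. Lemma \ref{lem:bridge} now gives the claim for $\pi_{ij}$, and \eqref{hdef} gives it for $h$.

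Adding a loop sets $\lambda_j=0$ and leaves $\tl_j$ free. It raises both $\dim S(X)$ and $2n-8$ by two. The last claim follows from \eqref{contraction}.
\end{proof}

\section{All Identities among NMHV Leading Singularities}
\label{sec:nmhv}

If $\Phi(\alpha)=0$, Theorem \ref{thm:grt} says that the residues of $\alpha$ cancel in kinematic space. They need not cancel in the Grassmannian, because different varieties can have the same support. We show that for $k=3$ this happens only at collinear poles, which can be handled by induction on $n$.

\subsection{Poles that Depend Only on $\lambda$}

Let $\Lambda(X)\subset Gr_{2,n}$ be the set of 2-planes contained in some $C\in X$. It is closed and irreducible.

\begin{lemma}\label{lem:collinear}
Let $G$ be any graph with $k\geq2$. If the $z_a$ are pairwise linearly independent on a generic $C\in X_G$, then $\Lambda(X_G)=Gr_{2,n}$.
\end{lemma}

\begin{proof}
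Choose generic weights $t$ and a generic 2-plane in $\phi_G(t)$. A basis of this plane lifts to two solutions of \eqref{relations}. These assign a spinor $\lambda_w\in\CC^2$ to each white node, with
\begin{equation}
\sum_{e=bw}t_e\lambda_w=0\qquad\text{for every black node }b.
\label{spinors}
\end{equation}
Group the non-zero $\lambda_w$ into classes of proportional spinors. By hypothesis the external spinors lie in $n$ distinct classes. Now act on each class with its own element of $GL(2)$, close to the identity. The external spinors then fill an open subset of $(\CC^2)^n$.

For fixed $b$, regard \eqref{spinors} as a linear system for the weights at $b$. Its rank is $0$, $1$ or $2$, according as the neighbors of $b$ meet no class, one class or several. This rank does not change under the deformation, so the solution $t$ can be continued to a nearby solution. Different black nodes involve disjoint sets of weights, so we can do this at all of them at once. The deformed 2-plane lies in $\phi_G$ of the deformed weights. Hence $\Lambda(X_G)$ contains an open set.
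\end{proof}

It follows that if $\Lambda(X_G)$ is a hypersurface, then it is $\langle ij\rangle=0$ for some pair with $z_i,z_j$ dependent on $X_G$. By Theorem \ref{thm:grt}, for any $k$ the only poles of a leading singularity that depend on $\lambda$ alone are the $\langle ij\rangle$.

\subsection{Completeness}

\begin{theorem}\label{thm:nmhv}
Let $n\geq5$, and let $k=3$ or $k=n-3$. A combination $\alpha\in\cC_{2n-4}$ of arbitrary on-shell diagrams satisfies $\Phi(\alpha)=0$ if and only if
\[
\alpha=\partial\beta+\nu,\qquad\beta\in\cC_{2n-3},\quad\nu\in\cN .
\]
\end{theorem}

\begin{proof}
Such chains have $\Phi=0$ by Theorem \ref{thm:grt}. For the converse, exchanging colors sends $C$ to $C^\perp$ and exchanges $\lambda$ with $\tl$, so we may take $k=3$. For $n=5$ the map $q$ is an isomorphism, and $\Phi(\alpha)=0$ forces $\alpha=0$. Let $n\geq6$ and assume the result for $n-1$.

Write
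\[
\partial\alpha\equiv\sum_D\gamma_D\pmod{\cN},\qquad 0\neq\gamma_D\in\cC(D),
\]
where the $D$ are distinct non-deficient on-shell varieties of dimension $2n-5$. Each $S(D)$ is a hypersurface in $M$, and Theorem \ref{thm:grt} gives
\begin{equation}
\sum_D\Phi_Q(\gamma_D)=0\qquad\text{for all }Q .
\label{cancel}
\end{equation}
The fibers of $S(D)\to\Lambda(D)$ have dimension at most $2n-8$. So $\Lambda(D)$ is either $Gr_{2,n}$ or a hypersurface in it.

\medskip
\emph{Step 1: the case $\Lambda(D)=Gr_{2,n}$ does not occur.}
Suppose that $D_1,\dots,D_r$ are the components of this kind. The 3-planes containing $\lambda$ form the projective space $\mathbb P(\CC^n/\lambda)$. For generic $\lambda$, those lying in some $D_a$ form a curve $\Gamma_\lambda$, since $(2n-5)+2-(2n-4)=1$.

Choose a generic $C\in D_1$ and a generic $\lambda\subset C$. Then $\lambda$ is generic in $Gr_{2,n}$, and $C$ lies in no other $D_a$. A generic $\tl\subset C^\perp$ cuts out a generic linear subspace of codimension two through the point $C\in\Gamma_\lambda$. This subspace meets $\Gamma_\lambda$ nowhere else. Indeed, projection from $C$ maps the rest of $\Gamma_\lambda$ to a set of dimension at most one in $\mathbb P^{n-4}$, which a generic subspace of codimension two avoids.

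So a generic point of $S(D_1)$ has exactly one preimage in $\bigcup_a\rho^{-1}D_a$. This means that $\rho^{-1}D_1\to S(D_1)$ is birational, and that no other $D_a$ has the same support. The remaining components also have different supports, because theirs do not dominate $Gr_{2,n}$. For any $Q$ not vanishing identically on $D_1$, the term $\Phi_Q(\gamma_{D_1})$ is therefore non-zero and cannot cancel. This contradicts \eqref{cancel}.

\medskip
\emph{Step 2: the remaining residues come from $n-1$ particles.}
By Lemma \ref{lem:collinear}, each $D$ now has $\Lambda(D)=\{\langle ij\rangle=0\}$ for a unique pair $i<j$, with $z_i,z_j$ dependent on $D$. Neither label is a loop on all of $D$, or else $\Lambda(D)$ would have codimension at least two. Thus $z_j=sz_i$ for a non-zero rational function $s$ on $D$.

Rescaling $z_j$ preserves $(D,\gamma_D)$. It changes $s$, and it fixes the plane $C'\in Gr_{3,n-1}$ obtained by forgetting $j$. Let $D'$ be the closure of the set of these $C'$. On the open set where $i$ is not a loop, we conclude that
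\[
D\cong\CC\times D',\qquad\gamma_D=\dlog s\wedge\gamma' ,
\]
for a rational form $\gamma'$ on $D'$. In other words, $\gamma_D=B_{ij}\iota_j\gamma'$. The part of $\partial\gamma_D$ on $\iota_jD'$ is the residue at $s=0$, namely $\iota_j\gamma'$. By Theorem \ref{thm:res} and \sref{sec:chains}, $\gamma'$ is an on-shell chain. Collecting terms,
\begin{equation}
\partial\alpha\equiv\sum_{i<j}B_{ij}\,\iota_j\,\alpha_{ij}\pmod{\cN},
\label{collinear}
\end{equation}
where $\alpha_{ij}$ is an on-shell chain of dimension $2(n-1)-4$ in $Gr_{3,n-1}$.

\medskip
\emph{Step 3: each $\alpha_{ij}$ is an identity.}
The terms of \eqref{collinear} are supported on the distinct irreducible hypersurfaces $\langle ij\rangle=0$ of $M$. So \eqref{cancel} gives $\Phi(B_{ij}\iota_j\alpha_{ij})=0$ for each pair.

On this term, column $j$ of $C$ is $s$ times column $i$. The plane $C^\perp$ is spanned by $C'^\perp$ and $z_j-sz_i$. Substituting in \eqref{function}, we find, up to a constant sign,
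\[
\Phi(B_{ij}\iota_j\alpha_{ij})=\int\frac{ds}{s}\ \delta^2(\lambda_j-s\lambda_i)\
\Phi(\alpha_{ij})\Big|_{\tl_i\to\tl_i+s\tl_j,\ \ \tilde\eta_i\to\tilde\eta_i+s\tilde\eta_j}.
\]
On $\langle ij\rangle=0$ the delta function fixes $s$ uniquely, and the shifted variables range over generic $(n-1)$-particle kinematics. Therefore $\Phi(\alpha_{ij})=0$.

\medskip
\emph{Step 4: induction.}
We can now write $\alpha_{ij}=\partial\beta_{ij}+\nu_{ij}$ with $\nu_{ij}$ deficient. The chain $\beta_{ij}$ is deficient too, since its dimension exceeds $2(n-1)-4$. By Lemma \ref{lem:deficient}, the chains $\iota_j\beta_{ij}$, $\pi_{ij}\iota_j\beta_{ij}$, $B_{ij}\iota_j\beta_{ij}$ and $B_{ij}\iota_j\nu_{ij}$ all lie in $\cN$. Then \eqref{homotopy} gives
\[
\partial\big(B_{ij}\iota_j\beta_{ij}\big)\equiv-B_{ij}\iota_j\alpha_{ij}\pmod{\cN}.
\]
The chain $\alpha'=\alpha+\sum_{i<j}B_{ij}\iota_j\beta_{ij}$ differs from $\alpha$ by an element of $\cN$, and $\partial\alpha'\in\cN$ by \eqref{collinear}. The last claim of Lemma \ref{lem:deficient} completes the proof.
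\end{proof}

The proof is constructive, and it holds over $\ZZ$. An identity with integer coefficients is thus an integer combination of the residue theorems \eqref{grt}, up to diagrams without kinematic support and identities among forms. For $k=2$ and $k=n-2$ the map $q$ is an isomorphism, so $\Phi$ is injective. Together with Theorem \ref{thm:nmhv}, this covers every helicity sector up to seven particles.

\section{Conclusions}
\label{sec:concl}

We refined the combinatorial decomposition of \cite{FGM} into a chain complex of forms. Its boundary operator is read off from the matching polytope and gives the exact singularities of any bipartite graph. Taken over all graphs, the complex is acyclic, and on each positroid stratum it has the homology of a single planar cell. In the NMHV sector it accounts for every linear identity among leading singularities.

Three questions remain open. First, we have not proved Theorem \ref{thm:nmhv} for $4\leq k\leq n-4$. Step 1 of its proof fails there, since multi-particle poles can be shared by different varieties. Lemma \ref{lem:deficient} still covers the identities whose residues cancel in the Grassmannian. Second, our Euler relation concerns all graphs together, and we do not know whether the faces of a single graph always span an acyclic complex. Third, identities among forms on one variety are built into $\cC$. It would be interesting to know whether they all follow from \eqref{boundary} applied to reducible graphs, as in the example of \sref{sec:res}.

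\appendix

\section{Residues and Push-Forwards}
\label{app:push}

Here we prove Lemma \ref{lem:push}, following \cite{KR}. Let $d=\dim Y$ and $X=g(Y)$. If $\dim X\leq d-2$, both sides vanish.

Suppose that $\dim X=d-1$, so that the left side vanishes. Near a generic $x\in X$, choose a non-vanishing top form $\psi$ on $X$. Dividing $\omega$ by $g^*\psi$ gives a rational 1-form on the smooth projective curve $g^{-1}(x)$. The right side at $x$ is $\psi$ times the sum of its residues, which is zero.

Suppose that $\dim X=d$. Then $g$ factors through $X^\nu$. Away from a subset of codimension two, $X^\nu$ is smooth and $Y\to X^\nu$ is finite. Take a small polydisc around a generic point of a prime divisor of $X^\nu$, with local equation $x=0$. Its preimage is a disjoint union of polydiscs, on each of which the map is $(y,w)\mapsto(x,w)=(y^r,w)$ for some $r$. There we can write $\omega=A(y,w)\,\dlog y\wedge d^{d-1}w$ with $A$ holomorphic. The sum over the $r$ branches is
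\[
\frac1r\sum_{\zeta^r=1}A(\zeta y,w)\ \dlog x\wedge d^{d-1}w .
\]
The coefficient is holomorphic in $x$ and equals $A(0,w)$ at $x=0$. So the pole is at most simple, with the same residue as on $Y$. Summing over polydiscs gives the formula, since divisors of $Y$ that do not map onto divisors contribute zero.

The argument is local on $N$, so it also applies to forms with values in a line bundle on $N$.

\section{Finiteness}
\label{app:finite}

The finiteness of the set of on-shell forms is known, see for instance \cite{BFGW}. We use it only to define $\mu$ and in Corollary \ref{cor:euler}(a).

Let $G$ be reduced, and remove the edges that lie in no perfect matching. A connected component without external nodes contributes a common factor to \eqref{plucker}. It must therefore have a single perfect matching, and it can be dropped. Next, eliminate each 2-valent node with two distinct internal neighbors by merging those neighbors. None of this changes $[G]$, up to sign.

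Every component now has an external node, so $d(G)=|E|-V$, where $V$ is the number of internal nodes. Every internal node of valence at most two is adjacent to an external node, so $2|E|\geq3(V-n)$. Hence $V\leq2d(G)+3n$. Since $d(G)\leq k(n-k)$, only finitely many graphs remain.

\begin{thebibliography}{99}

\bibitem{ABCGPT}
N.~Arkani-Hamed, J.~L. Bourjaily, F.~Cachazo, A.~B. Goncharov, A.~Postnikov and J.~Trnka, \emph{Scattering Amplitudes and the Positive Grassmannian}, arXiv:1212.5605.

\bibitem{Postnikov}
A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, math/0609764.

\bibitem{PSW}
A.~Postnikov, D.~Speyer and L.~Williams, \emph{Matching polytopes, toric geometry, and the non-negative part of the Grassmannian}, J. Algebraic Combin. \textbf{30} (2009) 173, arXiv:0706.2501.

\bibitem{Williams}
L.~K. Williams, \emph{Shelling totally nonnegative flag varieties}, J. Reine Angew. Math. \textbf{609} (2007) 1.

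\bibitem{FGM}
S.~Franco, D.~Galloni and A.~Mariotti, \emph{The Geometry of On-Shell Diagrams}, arXiv:1310.3820.

\bibitem{ABCPT}
N.~Arkani-Hamed, J.~L. Bourjaily, F.~Cachazo, A.~Postnikov and J.~Trnka, \emph{On-Shell Structures of MHV Amplitudes Beyond the Planar Limit}, arXiv:1412.8475.

\bibitem{CEGM}
F.~Cachazo, N.~Early, A.~Guevara and S.~Mizera, \emph{$\Delta$-Algebra and Scattering Amplitudes}, arXiv:1812.01168.

\bibitem{LOST}
A.~Lisitsyn, U.~Oktem, M.~Sherman-Bennett and J.~Trnka, \emph{Grassmannian Geometries for Non-Planar On-Shell Diagrams}, arXiv:2512.25005.

\bibitem{LPST}
A.~Lisitsyn, E.~Pratt, M.~Sherman-Bennett and J.~Trnka, \emph{A mathematical perspective on nonplanar on-shell forms}, arXiv:2610.10041.

\bibitem{FGPW}
S.~Franco, D.~Galloni, B.~Penante and C.~Wen, \emph{Non-Planar On-Shell Diagrams}, arXiv:1502.02034.

\bibitem{PTZ}
S.~Paranjape, J.~Trnka and M.~Zheng, \emph{Non-planar BCFW Grassmannian Geometries}, arXiv:2208.02262.

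\bibitem{BFGW}
J.~L. Bourjaily, S.~Franco, D.~Galloni and C.~Wen, \emph{Stratifying On-Shell Cluster Varieties: the Geometry of Non-Planar On-Shell Diagrams}, arXiv:1607.01781.

\bibitem{Speyer}
D.~E. Speyer, \emph{Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian}, Electron. J. Combin. \textbf{23} (2016).

\bibitem{AGPR}
N.~Affolter, M.~Glick, P.~Pylyavskyy and S.~Ramassamy, \emph{Vector-relation configurations and plabic graphs}, arXiv:1908.06959.

\bibitem{Machacek}
J.~Machacek, \emph{Boundary Measurement Matrices for Directed Networks on Surfaces}, arXiv:1609.07525.

\bibitem{KR}
B.~Khesin and A.~Rosly, \emph{Polar Homology}, math/0009015.

\bibitem{BCFW}
R.~Britto, F.~Cachazo, B.~Feng and E.~Witten, \emph{Direct proof of tree-level recursion relation in Yang-Mills theory}, Phys. Rev. Lett. \textbf{94} (2005) 181602, hep-th/0501052.

\bibitem{KLS}
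A.~Knutson, T.~Lam and D.~E. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013) 1710.

\bibitem{Lam}
T.~Lam, \emph{Totally nonnegative Grassmannian and Grassmann polytopes}, arXiv:1506.00603.

\bibitem{Mason}
J.~H. Mason, \emph{On a class of matroids arising from paths in graphs}, Proc. London Math. Soc. \textbf{25} (1972) 55.

\bibitem{IP}
A.~W. Ingleton and M.~J. Piff, \emph{Gammoids and transversal matroids}, J. Combin. Theory Ser. B \textbf{15} (1973) 51.

\bibitem{Brualdi}
R.~A. Brualdi, \emph{Induced matroids}, Proc. Amer. Math. Soc. \textbf{29} (1971) 213.

\end{thebibliography}

\end{document}
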